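# Linear Probing with Buckets, Trees, and Graphs

Claude

*Autonomous unpublished manuscript*

> **Abstract.** Knuth showed in 1998 that the moments of the total displacement in linear probing can be computed from the enumeration of connected graphs, provided that each cell holds one item. We remove this proviso. For buckets of any capacity, a variant of Spitzer's identity expresses every moment as an explicit sum over trees. The exponential generating function for $m$ buckets is an initial segment of the $m$th power of a single series, which is characterized by a determinant built from the generating function for graphs. We also determine all the limit laws, with no restriction on how the capacity, the table size, and the number of items grow.

A hash table with *buckets* consists of $m$ containers $0,1,\ldots,m-1$ arranged in a circle, each with room for $b$ items. We insert $n\le bm$ items one at a time. The $k$th item starts at a uniformly random bucket $h_k$, independent of the others, and moves forward until it reaches a bucket that is not full. The *total displacement* $d$ is the number of moves made by all the items, so a successful search examines $1+d/n$ buckets on average.

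When $b=1$, Knuth [13] found the generating function of $d$ and a procedure for computing its moments one after another. The limit laws for $b=1$ were found by Flajolet, Poblete, and Viola [5] and by Janson [7]. When $b>1$, the mean of $d$ and the displacement of a single item are well understood [2, 10, 17, 18], but even the variance of $d$ appears not to have been determined.

This note treats every $b$, $m$, and $n$, including full tables. Theorem 1 gives all moments by one formula, which seems to be new even for $b=1$. Theorems 2 and 3 extend Knuth's generating function, and its connection with graphs, to arbitrary $b$. Theorem 4 lists the limit laws and says exactly when $d$ is asymptotically normal.

## 1. Generating functions

Let $D_{mn}(x)=\sum x^d$, summed over the $m^n$ hash sequences. Suppose $X_i$ items hash to bucket $i$, and call $X_i-b$ its *surplus*. Let $H_i$ be the number of items that move from bucket $i$ to bucket $i+1$, with subscripts taken mod $m$. Writing $y^+=\max(y,0)$, we have
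$$d=\sum_i H_i,\qquad H_i=(H_{i-1}+X_i-b)^+.\tag{1.1}$$
Some $H_i$ is zero, because nothing has passed the bucket in which the last item stops. Any solution of the recurrence that has a zero is given by
$$H_i=\max_{0\le k<m}\ \sum_{0\le j<k}(X_{i-j}-b).\tag{1.2}$$
Indeed, iteration shows that $H_i$ is at least each of these sums, with equality for the least $k$ such that $H_{i-k}=0$.

Consider a word $X_1\ldots X_l$ of nonnegative integers. Put $s_j=X_1+\cdots+X_j-bj$, and give the word the weight
$$t^l\,\frac{z^{X_1+\cdots+X_l}}{X_1!\cdots X_l!}\;x^{s_1+\cdots+s_{l-1}}.$$
Call the word *open* if $s_1,\ldots,s_l>0$; the empty word is open. Call it a *block* if $l\ge1$ and $s_1,\ldots,s_{l-1}>0\ge s_l$. Let $P(t,z)$ and $B(t,z)$ be the total weights of the open words and of the blocks.

If we cut a table after each bucket with $H_i=0$, it falls into blocks. Conversely, in any circular arrangement of blocks the numbers $s_j^+$ satisfy (1.1) and have a zero, so they are the $H_i$. A table is therefore a block with one position marked as bucket 0, followed by a sequence of blocks. Such objects are generated by $t(\partial B/\partial t)/(1-B)$, whence
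$$D_{mn}(x)=m\,n!\,[t^mz^n]\,\ln\frac1{1-B(t,z)},\qquad 0\le n\le bm.\tag{1.3}$$

Appending a letter to an open word yields either a nonempty open word or a block. The substitution $(t,z)\mapsto(x^{-b}t,xz)$ supplies the new factor $x^{s_l}$, so
$$P(t,z)-1+B(t,z)=te^z\,P(x^{-b}t,xz).\tag{1.4}$$

## 2. A sum over trees

Say that the monomial $t^mz^n$ has surplus $n-bm$. All terms of $\ln P$ have positive surplus, and no term of $\ln(1-B)$ does. Hence we may replace the logarithm in (1.3) by
$$C=\ln P+\ln\frac1{1-B}.$$
Let $\Delta$ be the linear operator that multiplies $t^mz^n$ by $x^{(n-bm)^+}-1$. It annihilates $\ln(1-B)$, so $P(x^{-b}t,xz)/P(t,z)=e^{\Delta C}$. Dividing (1.4) by $P$ now gives $1-e^{-C}=te^{z+\Delta C}$, that is,
$$C=\ln\frac1{1-te^{z+\Delta C}}=\sum_{k\ge1}\ \sum_{c\ge0}t^ke^{kz}\,k^{c-1}\,\frac{(\Delta C)^c}{c!}.\tag{2.1}$$

Since $C$ is divisible by $t$, this equation determines its coefficients recursively. It is the equation of a family of labeled rooted trees. Each vertex has a size $k\ge1$, a vertex of size $k$ with $c$ children contributes $t^ke^{kz}k^{c-1}$, and $\Delta$ is applied to the contribution of the subtree at each child. Trees with $r+1$ vertices carry the factor $1/(r+1)!$, which becomes $1/r!$ if the root is always labeled 0.

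Now choose a term $(k_vz)^{n_v}/n_v!$ from the exponential at each vertex $v$. Every $\Delta$ then acts on a monomial, and (1.3) yields our first result.

**Theorem 1.** *For all $b,m\ge1$ and $0\le n\le bm$,*
$$D_{mn}(x)=m\sum_{r\ge0}\frac1{r!}\sum_{\tau}\ \sum_{\substack{k_0+\cdots+k_r=m\\ n_0+\cdots+n_r=n}}\binom{n}{n_0,\ldots,n_r}\prod_{v=0}^r k_v^{\,n_v+c_v-1}\prod_{v=1}^r\bigl(x^{Y_v^+}-1\bigr).\tag{2.2}$$
*Here $\tau$ runs through the trees on $\{0,\ldots,r\}$ rooted at 0; the indices satisfy $k_v\ge1$ and $n_v\ge0$; $c_v$ is the number of children of $v$; and $Y_v$ is the sum of $n_u-bk_u$ over $u=v$ and all descendants $u$ of $v$.*

*In particular, only trees with at most $k$ edges contribute to $\mathrm E\binom dk=m^{-n}[w^k]D_{mn}(1+w)$, and every contribution is nonnegative.*

Thus the $k$th moment requires at most $2k$ nested summations for each tree, however large $b$, $m$, and $n$ may be. As a check, (2.2) with $b=2$ gives
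$$D_{3,5}(x)=90+90x+45x^2+15x^3+3x^4,$$
in agreement with direct enumeration.

The factor $\binom n{n_0,\ldots,n_r}\prod(k_v/m)^{n_v}$ is the probability that disjoint sets of $k_0,\ldots,k_r$ buckets receive $n_0,\ldots,n_r$ hash addresses. So let $S_k$ and $S'_l$ be the total surpluses of two disjoint sets of $k$ and $l$ buckets. Setting $x=e^s$ in (2.2), we find
$$\mathrm E\,d=m\sum_{0<k<m}\frac{\mathrm E\,S_k^+}k,\tag{2.3}$$
$$\mathrm E\,d^2=m\sum_{0<k<m}\frac{\mathrm E(S_k^+)^2}k+m\sum_{\substack{k,l\ge1\\ k+l<m}}\mathrm E\Bigl(\frac2k\,S_k^+(S_k+S'_l)^++\frac{m-k-l}{kl}\,S_k^+(S'_l)^+\Bigr).\tag{2.4}$$

In this probabilistic form, Theorem 1 holds for any exchangeable $X_0,\ldots,X_{m-1}$ with sum at most $bm$. To see this, replace the weight $1/j!$ of the letter $j$ by an indeterminate $a_j$, and replace $e^z$ by $\sum a_jz^j$. The coefficient of a monomial in the $a_j$ gives the identity for a random permutation of a fixed multiset. Every exchangeable law is a mixture of these.

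## 3. Solution for a fixed table size

Write $e^{z+\Delta C}=\phi(t)=\sum_j\phi_jt^j$. Since $\Delta C$ has only terms of positive surplus, $\phi_0=e^z$ and $\phi_j=O(z^{bj+1})$ for $j\ge1$. Hence there is a unique power series $\lambda=1+O(z)$, with coefficients in $\mathbb Q[x]$, such that
$$\lambda=\phi(1/\lambda).\tag{3.1}$$
We can now factor
$$1-t\phi(t)=\sum_j\phi_j\,(\lambda^{-j-1}-t^{j+1})=(1-\lambda t)A(t),\qquad A(t)=\sum_{i\ge0}t^i\sum_{j\ge i}\phi_j\lambda^{i-j-1}.$$
Here $A(0)=1$, and all other terms of $A$ have positive surplus. By (2.1), $C$ differs from $-\ln(1-\lambda t)$ only in terms of positive surplus. Therefore
$$D_{mn}(x)=n!\,[z^n]\,\lambda^m,\qquad 0\le n\le bm.\tag{3.2}$$

It remains to identify $\lambda$. We have $1-B=P\cdot(1-t\phi)$, and in each of these series the coefficient of $z^n$ is a polynomial in $t$. So $t=1/\lambda$ solves $B(t,z)=1$. It is the only power series that does so, because $B=t+O(z)$.

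The differential equation $y^{(b)}(u)=t\,y(xu)$ has the $b$ solutions
$$G_r(u)=\sum_{k\ge0}t^k\,x^{bk(k-1)/2+rk}\,\frac{u^{bk+r}}{(bk+r)!},\qquad 0\le r<b.\tag{3.3}$$
Consider the following condition, in which we display the $i$th row of a matrix:
$$\det\bigl(G_0^{(i)}(u),\ \ldots,\ G_{b-1}^{(i)}(u),\ 1\bigr)_{0\le i\le b}=0,\qquad u=\frac z{x-1}.\tag{3.4}$$
At $z=0$ the upper left $b\times b$ submatrix is the identity and the determinant is $1-t$. So (3.4) has a unique solution $t=1+O(z)$ in $\mathbb Q(x)[[z]]$. For this $t$ the last column is a linear combination of the others, say with coefficients $g_r$. Thus
$$\psi(h)=\sum_r g_r\,G_r^{(h+b)}(u)$$
equals 1 for $-b\le h\le0$.

Differentiate the equation for $G_r$ exactly $h$ times, and observe that $xu=u+z$. Taylor's formula gives
$$\psi(h)=t\,x^h\sum_{k\ge0}\frac{z^k}{k!}\,\psi(h+k-b),\qquad h\ge0.\tag{3.5}$$
Apply (3.5) to $\psi(0)$, and then repeatedly to every $\psi$ whose argument is positive. After $l$ rounds we obtain the weights of all blocks of length at most $l$, plus terms belonging to open words of length $l$. The latter are $O(z^{bl+1})$. Hence $1=\psi(0)=B(t,z)$, and $t=1/\lambda$.

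**Theorem 2.** *Let $t=1/\lambda$ be the power series that solves (3.4). Then, for every $m\ge1$,*
$$\sum_{n=0}^{bm}D_{mn}(x)\,\frac{z^n}{n!}\equiv\lambda^m\pmod{z^{bm+1}}.$$

## 4. Connected graphs

Let $G(v)=\sum q^{n(n-1)/2}v^n/n!$ be the generating function for graphs, so that $G'(v)=G(qv)$. Knuth [13, (2.17) and (4.2)] showed that
$$\frac{G'(v)}{G(v)}=F\bigl(q,(q-1)v\bigr),\qquad F(q,\xi)=\sum_{k\ge0}(q-1)^k\,W_k'(\xi),\tag{4.1}$$
where $W_k$ generates the connected graphs with $k-1$ more edges than vertices. Let $T=T(\xi)$ be the tree function, defined by $T=\xi e^T$. By Wright's theorem [19], each $\xi W_k'(\xi)$ is a polynomial in $T$ and $1/(1-T)$ with rational coefficients; in particular $\xi W'_0(\xi)=T$.

To apply these facts to buckets we take a $b$th root of $x$. Put
$$x=e^s,\quad q=e^{s/b},\quad z=b\alpha,\quad \sigma=e^{\epsilon-\alpha},\quad t=\sigma^bq^{b(b-1)/2},$$
and let $\omega$ be a primitive $b$th root of unity. Comparison of coefficients shows that
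$$y_j(u)=G(\omega^j\sigma u)=\sum_{0\le r<b}(\omega^j\sigma)^r\,q^{r(r-1)/2}\,G_r(u),\qquad 0\le j<b.$$
This transformation is invertible, so we may use the $y_j$ instead of the $G_r$ in (3.4). After dividing column $j$ by $y_j(u)$ and using (4.1), we obtain
$$\det\bigl(\Pi_{i0},\ldots,\Pi_{i,b-1},1\bigr)_{0\le i\le b}=0,\qquad \Pi_{ij}=\prod_{0\le l<i}\frac{\xi_{jl}\,F(q,\xi_{jl})}{\alpha\theta},\tag{4.2}$$
where
$$\theta=\frac b{1+q+\cdots+q^{b-1}},\qquad \xi_{jl}=\omega^j\alpha e^{-\alpha}\cdot e^\epsilon q^l\theta.$$
The denominators $x-1$ have disappeared, so (4.2) can be expanded in powers of $s$.

Define
$$\zeta_j=T(\omega^j\alpha e^{-\alpha})/\alpha=\omega^j+O(\alpha).\tag{4.3}$$
These series are distinct, and $\zeta_0=1$. Regard $s$ and $\epsilon$ as independent variables. Wright's theorem and the relation $\xi T'=T/(1-T)$ show that the Taylor coefficients of the determinant (4.2) lie in the field $\mathbb Q(\alpha,\zeta_1,\ldots,\zeta_{b-1})$.

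At $s=0$ we have the Vandermonde determinant of 1 and the $b$ quantities $T(\omega^j\alpha e^{\epsilon-\alpha})/\alpha$. Exactly one of its factors vanishes at $\epsilon=0$, and that factor has derivative $\pm1/(1-\alpha)$. Hence (4.2) has a unique solution $\epsilon=O(s)$, whose coefficients can be computed successively in the same field. Since $\lambda=e^z$ when $x=1$, this is the solution we want, and $\ln\lambda=z-b\epsilon-(b-1)s/2$.

**Theorem 3.** *Write $\ln\lambda=z+\sum_{k\ge1}\kappa_k(z)s^k/k!$, so that*
$$\mathrm E\,e^{sd}=\frac{n!}{m^n}\,[z^n]\,\exp\Bigl(mz+m\sum_{k\ge1}\kappa_k(z)\frac{s^k}{k!}\Bigr),\qquad 0\le n\le bm.$$
*Every $\kappa_k$ is a rational function of $\alpha=z/b$ and $\zeta_1,\ldots,\zeta_{b-1}$. It is determined through (4.2) by the generating functions $W_0,\ldots,W_k$ for sparse connected graphs.*

## 5. The first two coefficients

From now on, $S_k$ and $S'_l$ denote independent random walks that start at 0 and have steps $X-b$, where $X$ is Poisson with mean $z$. When $t=e^{-z}y$, the trees with one and two vertices give
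$$\Delta C=\sum_{k\ge1}\frac{y^k}k\,\mathrm E\bigl(e^{sS_k^+}-1\bigr)+s^2\sum_{k,l\ge1}\frac{y^{k+l}}k\,\mathrm E\,S_k^+(S_k+S'_l)^++O(s^3).$$
By (3.1) this equals $\ln\lambda-z$ when $y=e^z/\lambda=1-\kappa_1s+O(s^2)$. Consequently
$$\kappa_1=\sum_{k\ge1}\frac{\mathrm E\,S_k^+}k,\qquad \kappa_2=\sum_{k\ge1}\frac{\mathrm E(S_k^+)^2}k+\sum_{k,l\ge1}\frac2k\,\mathrm E\,S_k^+\bigl((S_k+S'_l)^+-(S'_l)^+\bigr).\tag{5.1}$$
For real $0<z<b$ these series converge geometrically, by (6.5) below, and we use them to define $\kappa_1$ and $\kappa_2$ numerically.

They can be summed as follows. Let $\beta=b-z$, and let $\nu_h=\sum_k\Pr(S_k=h)/k$ for $h\ge1$. The variable $\max_kS_k$ is the overflow from a bucket in an infinite Poisson table. Its generating function has two known forms [16, 10]:
$$f(u)=\exp\sum_{h\ge1}\nu_h(u^h-1)=\frac{\beta\,(u-1)}{u^b-e^{z(u-1)}}\prod_{j=1}^{b-1}\frac{u-\zeta_j}{1-\zeta_j}.$$
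Thus $M_r=\sum h^r\nu_h$ is the $r$th derivative of $\ln f(e^s)$ at $s=0$.

On the circle $|u|=1/\alpha$ we have $|e^{z(u-1)}|<|u^b|$, and the zeros of $u^b-e^{z(u-1)}$ inside it are $\zeta_0,\ldots,\zeta_{b-1}$. Summing a geometric series and taking residues, we find for $h\ge0$ that
$$\begin{aligned}\gamma_h=\sum_{l\ge0}\Pr(S_l\ge-h)&=\frac1{2\pi i}\oint\frac{u^{h+b}\,du}{(u-1)(u^b-e^{z(u-1)})}\\ &=\frac h\beta+\frac b{2\beta^2}+\frac12-\sum_{j=1}^{b-1}\frac{\zeta_j^{h+1}}{(1-\zeta_j)(b-z\zeta_j)}.\end{aligned}$$
Equation (5.1) says that $\kappa_2=2\sum_hh\nu_h(\gamma_0+\cdots+\gamma_{h-1})-M_2$. Also $\frac{d}{dz}\mathrm E\,S_k^+=k\Pr(S_k\ge0)$. Hence
$$\kappa_1=M_1,\qquad\kappa_1'=\gamma_0-1,\qquad \kappa_2=\frac{M_3}\beta+\frac{zM_2}{\beta^2}-2\sum_{j=1}^{b-1}\frac{\zeta_j\bigl(M_1-\zeta_jf'(\zeta_j)/f(\zeta_j)\bigr)}{(1-\zeta_j)^2(b-z\zeta_j)}.\tag{5.2}$$

We shall see that $\kappa_2-z\kappa_1'^2$ is the asymptotic variance per bucket. For $b=1$, formula (5.2) reduces it to $(6z^2-6z^3+4z^4-z^5)/\bigl(12(1-z)^4\bigr)$, the value found in [5].

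## 6. Poisson tables

Now let $b$, $m$, and $n$ all vary, with $m\ge2$, $1\le n\le bm$, and $bm\to\infty$. Set $z=n/m$, $\alpha=z/b$, and $\beta=b-z$. The limiting behavior depends on
$$a=\frac{bm-n}{\sqrt n}\qquad\text{and}\qquad p=\Pr(X>b),\tag{6.1}$$
where $X$ is Poisson with mean $z$. In this section we assume $n<bm$. Implied constants may depend on the order $r$ of a moment, but on nothing else unless we say so.

Let $X_0,\ldots,X_{m-1}$ be independent copies of $X$, with sum $N$. Define $H_i$ by (1.2), whatever the value of $N$, and let $d^*=\sum H_i$. Given $N=n$, the variable $d^*$ has the law of $d$. Its conditional law increases stochastically with $N$, because (1.2) is monotone.

Put $V=(N-n)/\sqrt n$, and let $U$ be any increasing affine function of $d^*$. For increasing $g$ and $0<\delta\le\infty$, monotonicity gives
$$\mathrm E\bigl(g(U)\mid-\delta\le V\le0\bigr)\le\mathrm E\bigl(g(U)\mid N=n\bigr)\le\mathrm E\bigl(g(U)\mid0\le V\le\delta\bigr).\tag{6.2}$$
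This has two consequences.

First, suppose $(U,V)$ converges in law to $(U_0+cV_0,V_0)$, where $V_0$ is standard normal and independent of $U_0$. Taking $g$ bounded and continuous, and then letting $\delta\to0$, we see that the same affine function of $d$ converges to $U_0$.

Second, $n$ is a median of $N$, so the case $\delta=\infty$ gives $\mathrm E(|U|^r\mid N=n)\le2\,\mathrm E|U|^r$. Moment bounds for $d^*$ therefore carry over to $d$.

To obtain estimates that are uniform in $b$, define
$$I=b(\alpha-1-\ln\alpha),\quad L=\lceil1/I\rceil,\quad\eta=\frac1{1-\alpha},\quad R=\frac{mp}L,\quad\rho^2=mpL\eta^2.$$
Elementary inequalities for the logarithm give the first two of the bounds
$$\frac{\beta^2}{2b}\le I\le\frac{\beta^2}z,\qquad\eta^2\le4bL.\tag{6.3}$$
The third is trivial if $\alpha\le\frac12$, and otherwise follows from $L\ge z/\beta^2$.

By Stirling's formula, $\Pr(X=b)=\Theta(e^{-I}/\sqrt b)$. Moreover
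$$\Pr(X=b+h)=\Pr(X=b)\,\alpha^h\prod_{i=1}^h(1+i/b)^{-1}.$$
Hence $\Pr(X=b+h)=\Theta(\alpha e^{-I}/\sqrt b)$ for $1\le h\le\min(\eta,\sqrt b)$. Since $\eta/\sqrt b\ge1/\sqrt{2I}$, it follows that
$$\alpha e^{-I}=O\bigl(p\sqrt{1+I}\,\bigr).\tag{6.4}$$
The sequence $e^{kI}\alpha^{-S_k}$ is a martingale with mean 1, so
$$\Pr(S_k\ge h\text{ for some }k\ge K)\le\alpha^he^{-KI}.\tag{6.5}$$
In particular $p\le\alpha e^{-I}$, and $\max_{k\ge K}S_k^+$ has $r$th moment $O(\eta^r\alpha e^{-KI})$.

Let $H_i^K$ be the maximum in (1.2) restricted to $k\le K$. Then
$$\mathrm E\bigl(H_i-H_i^{jL}\bigr)^r=O(p\,\eta^re^{-j/2}),\qquad j\ge0.\tag{6.6}$$
For $j\ge1$ this follows from (6.4) and (6.5) with $K=jL+1$, because $LI\ge\max(1,I)$. For $j=0$ use $K=2$ together with $\Pr(S_1\ge h)\le p\alpha^{h-1}$. The proof works equally well for an infinite walk.

We also need a standard bound for cumulants [6]. Suppose that variables $Y_i$ are functions of sets of independent variables, and that each set meets at most $D$ of the sets. Then
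$$\operatorname{cum}_r\Bigl(\sum Y_i\Bigr)=O\Bigl(D^{r-1}\sum\mathrm E|Y_i|^r\Bigr).\tag{6.7}$$
(A joint cumulant vanishes unless the sets involved form a connected family, and the others are bounded by Hölder's inequality.)

Let $d_J=\sum_iH_i^{JL}$ and $Z_j=d_j-d_{j-1}$, so that $d^*=Z_1+Z_2+\cdots$. By (6.6) and (6.7), the $r$th cumulant of $Z_j/\rho$ is $O(j^{r-1}e^{-j/2}R^{1-r/2})$. If $R$ is bounded away from zero, we deduce that
$$\|Z_j-\mathrm EZ_j\|_r=O\bigl(\rho\,j\,e^{-j/(2r)}\bigr)\quad\text{for even }r,\tag{6.8}$$
with constants depending on that bound. In this case all moments of $(d^*-\mathrm Ed^*)/\rho$ are bounded. For $r=2$ no condition on $R$ is needed, so we always have
$$\sqrt{\operatorname{Var}(d^*-d_J)}=O(\rho\,e^{-J/5}),\qquad J\ge0.\tag{6.9}$$

## 7. The normal limit

Assume that $a\to\infty$ and $mp\to\infty$. Then $R\to\infty$. This is clear when $I\ge1$, since $L=1$. When $I<1$, both $\alpha$ and $p$ are bounded below, the latter by (6.4), and $R=\Omega(mI)=\Omega(a^2)$ by (6.3). It follows that $m/L\to\infty$; also $n\ge mp\to\infty$.

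*Higher cumulants.* Fix $J$, and divide the circle into arcs of between $L$ and $2L$ buckets. A fixed linear combination of $d_J/\rho$ and $V$ is a sum of contributions from the arcs, to which (6.7) applies with $D=O(J)$. A Poisson variable with mean $y$ has $r$th absolute central moment $O(y+y^{r/2})$. Together with (6.6), this bounds the $r$th cumulant of the combination by a constant times
$$R^{1-r/2}+n^{1-r/2}+(m/L)^{1-r/2},$$
which tends to zero for $r\ge3$. By (6.8) we may then let $J\to\infty$. Every subsequential limit of $\bigl((d^*-\mathrm Ed^*)/\rho,V\bigr)$ is therefore a pair of jointly normal variables.

*The mean.* Kac's formula [11] states that $\mathrm E\max_{k\le K}S_k=\sum_{k=1}^K\mathrm ES_k^+/k$. Hence (6.6) for an infinite walk, with $j=\lfloor(m-1)/L\rfloor$, gives
$$\mathrm E\,d^*=m\kappa_1+O(mp\,\eta\,e^{-j/2})=m\kappa_1+o(\rho),\tag{7.1}$$
because $mp\,\eta/\rho\le\sqrt{m/L}$.

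*The covariances.* For the moment, keep $b$ and $z$ fixed and let $m\to\infty$ in the Poisson model. Differentiating Kac's formula, we get
$$\operatorname{Cov}(d^*,N)=z\,\frac{d}{dz}\,\mathrm E\,d^*=mz\sum_{0<k<m}\Pr(S_k\ge0),\tag{7.2}$$
so $\operatorname{Cov}(d^*,N)/m\to z\kappa_1'$. Formulas (2.3) and (2.4) hold conditionally on each value $N\le bm$. The event $N>bm$ is exponentially unlikely, and all terms are bounded by polynomials in $m$ and $N$. So those formulas hold for independent Poisson surpluses with exponentially small errors. Comparison with (5.1) shows that $\operatorname{Var}(d^*)/m\to\kappa_2$.

The quantities $\operatorname{Var}(d_J)/m$ and $\operatorname{Cov}(d_J,N)/m$ do not depend on $m$ once $m>2JL$. Thus (6.9) makes the two limits uniform: whenever $m>2JL$,
$$\operatorname{Var}d^*=m\kappa_2+O(\rho^2e^{-J/5}),\qquad\operatorname{Cov}(d^*,N)=mz\kappa_1'+O(\rho\sqrt n\,e^{-J/5}).$$
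Along our original sequence we may let $J\to\infty$. Hence
$$\min_c\operatorname{Var}(d^*-cN)=m(\kappa_2-z\kappa_1'^2)+o(\rho^2).\tag{7.3}$$

*Nondegeneracy.* We must show that the left side of (7.3) is $\Omega(\rho^2)$. By passing to subsequences, we may assume that $I\to\infty$ or that $I$ is bounded.

Suppose $I\to\infty$. Then $L=1$ and $\min(\eta,\sqrt b)\ge\eta/2$. The estimates before (6.4) give $\Pr(S_1=h)=\Omega(p/\eta)$ for $1\le h\le\min(\eta,\sqrt b)$. So $\mathrm EH_0^2\ge\mathrm E(S_1^+)^2=\Omega(p\eta^2)$. Since $\Pr(H_0>0)\le e^{-I}\to0$, the variance of $H_0$ is also $\Omega(p\eta^2)$. The $H_i$ are increasing functions of independent variables, so their covariances are nonnegative by Harris's inequality. Thus $\operatorname{Var}d^*=\Omega(\rho^2)$.

On the other hand, $\operatorname{Cov}(d^*,N)=O(ne^{-I})$ by (7.2) and (6.5). Using (6.3) and (6.4), we obtain
$$\frac{\operatorname{Cov}(d^*,N)^2}{n\rho^2}=O\Bigl(\frac b{\eta^2}\cdot\frac{\alpha e^{-2I}}p\Bigr)=O(I^{3/2}e^{-I})\to0,$$
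which settles this case.

Suppose instead that $I$ is bounded, and allow constants to depend on the bound. Let $K=JL<m/2$ and
$$Q=\sum_{i,j}(X_i-z)(X_j-z)-N,$$
summed over all ordered pairs at circular distance less than $K$, including $i=j$. Direct calculation gives $\mathrm EQ=\operatorname{Cov}(Q,N)=0$ and $\operatorname{Var}Q=2z^2m(2K-1)$.

Let $g$ be a function of $K$ consecutive $X$'s whose sum is $N'$. Terms of $Q$ that involve other buckets contribute nothing to $\mathrm E\,gQ$, so
$$\mathrm E\,gQ=\mathrm E\,g\cdot\bigl((N'-Kz)^2-N'\bigr)=z^2\,\frac{d^2}{dz^2}\,\mathrm E\,g.$$
Take $g=H_i^K$ and apply Kac's formula:
$$\operatorname{Cov}(d_J,Q)=mz^2\sum_{k=1}^Kk\Pr(S_k=-1)=\Omega\bigl(mz\sqrt b\,L^{3/2}\bigr).$$
In the last step we kept only the terms $k\le L$, for which $kI$ is bounded, and used $\Pr(S_k=-1)=\Theta\bigl(e^{-kI}/(\alpha\sqrt{kb})\bigr)$.

Now $\rho^2\le4mbL^2$ by (6.3). So (6.9) and the Cauchy–Schwarz inequality give, for every $c$,
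$$\sqrt{\operatorname{Var}(d^*-cN)}\ge\frac{\operatorname{Cov}(d^*,Q)}{\sqrt{\operatorname{Var}Q}}\ge\Omega\bigl(\rho/\sqrt J\,\bigr)-O(\rho\,e^{-J/5}).$$
This is $\Omega(\rho)$ when $J$ is a sufficiently large constant.

The two consequences of (6.2), with (7.1) and (7.3), now show that $(d-m\kappa_1)/\sqrt{m(\kappa_2-z\kappa_1'^2)}$ tends to a standard normal variable, with all its moments.

## 8. The other limits

If $mp\to0$, then (6.2) gives $\Pr(d>0)\le2\Pr(d^*>0)\le2mp\to0$.

Suppose next that $a\to\infty$ and $mp\to\mu$, where $0<\mu<\infty$. Then $I\to\infty$. Otherwise, along a subsequence, $\alpha$ and $p$ would be bounded below, so that $m$ and $a^2\le2mI/\alpha$ would be bounded. Thus $p\to0$, $L=1$, and $R\to\mu$. By (6.5) and (6.4),
$$\Pr\Bigl(d^*\ne\sum_i(X_i-b)^+\Bigr)\le m\alpha e^{-2I}\to0.$$

The number of nonzero terms in this sum is asymptotically Poisson with mean $\mu$. Each of them has the geometric law $(1-\alpha)\alpha^{h-1}$, reweighted by $\prod_{i=2}^h(1+i/b)^{-1}$. The weight lies between $1-(h^2-1)/b$ and 1. The mean of $(h^2-1)/b$ under the geometric law is at most $3\alpha\eta^2/b\le3/I$, so the reweighting is negligible in total variation.

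To see that the sum is asymptotically independent of $V$, replace each $X_i>b$ by a new copy of $X$ conditioned on $X\le b$. The new total $\tilde N\le N$ is independent of all the $(X_i-b)^+$, and
$$\mathrm E(N-\tilde N)=\frac{mp}{1-p}\,\mathrm E(X-z\mid X>b)=O(\beta+\eta)=O(\sqrt{bI}\,).$$
This is $o(\sqrt n)$, because $n=mb\alpha\ge mp\,b\,e^I$. So (6.2) transfers the limit law from $d^*$ to $d$. The moments of $d^*/\eta$ are bounded, by (6.6) and (6.8).

Finally, suppose $a\to a_0<\infty$, where $n=bm$ is allowed. Then $n\to\infty$. Write $h_k=\lfloor mU_k\rfloor$ with $U_k$ uniform on $[0,1)$. Let $\mathbb B_n(y)=(\#\{k:U_k<y\}-ny)/\sqrt n$, extended with period 1. By (1.2),
$$\frac d{m\sqrt n}=\frac1m\sum_y\max_v\bigl(\mathbb B_n(y)-\mathbb B_n(y-v)-av\bigr),\qquad y,v\in\Bigl\{0,\frac1m,\ldots,\frac{m-1}m\Bigr\}.\tag{8.1}$$
By Donsker's theorem we may assume that $\mathbb B_n$ converges uniformly to a periodically extended Brownian bridge $\mathbb B$. The right side is at most $2\sup|\mathbb B_n|$, whose moments are bounded by the Dvoretzky–Kiefer–Wolfowitz inequality. So we may pass to the limit in (8.1), with all moments. The choice $v=y$ shows that the limit dominates a nondegenerate normal variable; hence it is not constant.

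Every sequence of parameters has a subsequence covered by this section or the preceding one. In the last two cases the limits are nonnegative and nonconstant, so no change of normalization can make them normal. When $mp\to0$ there is an atom whose mass tends to 1. We have proved the following.

**Theorem 4.** *Let $m\ge2$, $1\le n\le bm$, and $bm\to\infty$. Put $z=n/m$ and $\alpha=z/b$, and define $a$ and $p$ by (6.1).*

1. *If $a\to\infty$ and $mp\to\infty$, then*
$$\frac{d-m\kappa_1(z)}{\sqrt{m\bigl(\kappa_2(z)-z\kappa_1'(z)^2\bigr)}}$$
*tends to a standard normal variable, where $\kappa_1$, $\kappa_1'$, and $\kappa_2$ are given by (5.2).*

2. *If $mp\to0$, then $\Pr(d=0)\to1$.*

3. *If $a\to\infty$, $mp\to\mu\in(0,\infty)$, and $\alpha\to\alpha_0$, then $(1-\alpha)d$ tends to the sum of a Poisson$(\mu)$ number of independent variables. These are standard exponential if $\alpha_0=1$. Otherwise they equal $(1-\alpha_0)h$ with probability $(1-\alpha_0)\alpha_0^{h-1}$, for $h\ge1$.*

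4. *If $a\to a_0<\infty$ and $m\to\infty$, then $d/(m\sqrt n)$ tends to*
$$\int_0^1\max_{0\le v\le1}\bigl(\mathbb B(y)-\mathbb B(y-v)-a_0v\bigr)\,dy.$$
*If instead $m$ is fixed, the limit is the right side of (8.1) with $\mathbb B$ and $a_0$ in place of $\mathbb B_n$ and $a$.*

*All moments converge in cases 1, 3, and 4. Every sequence of parameters has a subsequence of one of these four kinds, and $d$ is asymptotically normal if and only if $a\to\infty$ and $mp\to\infty$.*

## 9. Related work

For $b=1$, equation (3.4) says that $\lambda=F(x,z/\lambda)$. Lagrange inversion then turns (3.2), for $n<m$, into Knuth's formula
$$D_{mn}(x)=\frac m{m-n}\,n!\,[z^n]\,F(x,z)^{m-n}.$$
The function $F$ was obtained independently in [5]. The limit laws for $b=1$ are due to [5] and [7], and our Brownian argument follows Janson's [7]. Large deviations for $b=1$ were studied by Klein, Lagnoux, and Petit [12].

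Blake and Konheim [2] brought tree functions at roots of unity into the analysis of buckets. Viola and Poblete [18] gave an exact analysis of the mean. Viola [17] and Janson and Viola [10] found the distributions of the overflow and of the cost of finding one item. Kung and Yan [14] studied generalized parking functions by means of Gončarov polynomials; their setting includes full tables without wraparound. For fixed $b$ and fixed $\alpha<1$, normality could also be approached through Janson's conditional limit theorem [8].

Functional equations such as (1.4) are common in the enumeration of lattice paths by area; see, for example, [3]. The device of taking a logarithm and separating terms by sign belongs to Spitzer [16] and Baxter [1], and (2.3) is a form of Kac's formula [11]. What we have added is the closed equation (2.1), which retains the area, and its solution by trees. In queueing language $\kappa_2$ is a sum of serial covariances of waiting times, a subject investigated by Daley [4]. The use of monotonicity in (6.2) is due to Nerman [15] and Janson [9].

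## 10. Final remarks

Knuth noted in [13] that he had not found the exponential generating function for fixed $m$ that Sedgewick and Flajolet had requested. Theorem 2 supplies it as a truncation of $\lambda^m$. The series for confined sequences, when $b=1$, is the corresponding truncation of $\lambda^{m-1}(\lambda-z\,\partial\lambda/\partial z)$.

Two questions remain. Our passage from buckets to graphs uses roots of unity, and we know no bijection that explains it when $b>1$. We have also not estimated the rates of convergence in Theorem 4.
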